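\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Uniqueness of Markov numbers]{The uniqueness conjecture for Markov numbers whose indices have short continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m_r$ be the Markov number with index $r\in\Q\cap(0,1]$. The uniqueness conjecture of Frobenius asserts that $m_r\ne m_{r'}$ for $r\ne r'$. We prove this for all pairs of indices with a bounded number of partial quotients, up to finitely many effectively computable exceptions. More precisely, if $m_r=m_{r'}$ and $q$ is the larger denominator, then $r$ and $r'$ together have $\gg\log q/\log\log q$ partial quotients, whereas no pair has more than $O(\log q)$. The same holds if $\sqrt{9m_r^2-4}$ and $\sqrt{9m_{r'}^2-4}$ merely generate the same field.
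\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Let $(x,y,z)$ be a triple of positive integers. We call it a Markov triple if
$$x^2+y^2+z^2=3xyz,$$
and we call its entries Markov numbers. The entries of such a triple are pairwise coprime.

By classical results (see \cite{Aigner,Bowditch,Cohn}) there is a function $m$ on the primitive vectors of $\Z^2$ with $m(1,0)=m(0,1)=1$ and $m(1,1)=2$ such that
\begin{equation}\label{eq:rec}
 m(-u)=m(u),\qquad m(u+w)+m(u-w)=3m(u)m(w)
\end{equation}
for every basis $u,w$ of $\Z^2$. Any function satisfying \eqref{eq:rec} is determined by its values at $u$, $w$ and $u+w$ for one basis. The triples $(m(u),m(w),m(u+w))$ are exactly the Markov triples. For a reduced fraction $r=p/q$ we put $m_r=m(q,p)$. Every Markov number other than $1$ equals $m_r$ for some index $r\in\Q\cap(0,1]$. The uniqueness conjecture, which goes back to Frobenius \cite{Frobenius}, says that a Markov triple is determined up to order by its largest entry. Equivalently, the equation
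\begin{equation}\label{eq:main}
 m_r=m_{r'},\qquad r,r'\in\Q\cap(0,1],\quad r\neq r',
\end{equation}
has no solution.

One group of results on \eqref{eq:main} depends on how $m_r$ factors. By work of Baragar \cite{Baragar}, Schmutz \cite{Schmutz}, Button \cite{Button} and Zhang \cite{Zhang} there is, for instance, no solution in which one of $m_r$, $3m_r-2$ and $3m_r+2$ is a prime power. A second group depends on the relative position of the two indices. Rabideau and Schiffler \cite{RS} and Lagisquet, Pelantov\'a, Tavenas and Vuillon \cite{LPTV} excluded indices with the same $p$, the same $q$ or the same $p+q$. Lee, Li, Rabideau and Schiffler \cite{LLRS} and Gaster \cite{Gaster} determined the slopes of lines along which $m$ is monotone.

The result closest to ours is due to Bugeaud, Reutenauer and Siksek \cite{BRS}. They proved the conjecture among the indices $1/a$ and $a/(a+1)$, whose Markov numbers are the Fibonacci and Pell numbers of odd rank. These are two fixed binary recurrences. The indices with two partial quotients already give infinitely many recurrences, whose roots have unbounded height.

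In this paper we solve \eqref{eq:main}, up to an effectively computable finite set, for indices with any bounded number of partial quotients. The number may even grow like a small multiple of $\log q/\log\log q$. This is a counterpart for the Markov tree of the theorems of Senge and Straus \cite{SS} and Stewart \cite{Stewart} on integers with few digits in two bases, and the bound has the same shape as Stewart's. We do not prove the full conjecture, because both indices are required to be short.

The proof bounds the convergents of $r$ and $r'$ one after the other by linear forms in logarithms. An induction of this kind is due to Stewart \cite{Stewart}; we advance on both sides of the equation in turn, as Ziegler \cite{Ziegler} does for sums of members of two recurrences. Two further ingredients are needed. We have to show that none of the linear forms vanishes, and we need a lower bound in which a number close to $1$ costs little, however large its height is.

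The results are stated in Section \ref{Sec:Results}. Section \ref{Sec:Growth} describes how Markov numbers grow along a continued fraction, and Section \ref{Sec:Deduction} reduces everything to Theorem \ref{th:technical}. Section \ref{Sec:Aux} contains a zero estimate and the non-vanishing statement. The lower bound for linear forms is proved in Section \ref{Sec:Logs} and Theorem \ref{th:technical} in Section \ref{Sec:Proof}. We close with an example.

\section{Notation and statement of the main results}\label{Sec:Results}

We write $r\in\Q\cap(0,1]$ as $r=[0;a_1,\dots,a_k]$, where $a_k\geq2$ unless $r=1$, and we call $\ell(r)=k$ the length of $r$. We also put
$$\lambda_r=\frac{3m_r+\sqrt{9m_r^2-4}}{2}.$$
This is a totally positive quadratic unit. Whenever two indices $r\neq r'$ are given, $q$ denotes the larger of their denominators and
$$M=\ell(r)+\ell(r').$$
The constants $C_1,C_2,\dots$ and those implied by $\ll$ are absolute, positive and effectively computable. We write $h$ for the absolute logarithmic Weil height.

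\begin{theorem}\label{th:main}
Let $r\neq r'$ be rational numbers in $(0,1]$. If $m_r=m_{r'}$, or more generally if $\Q(\lambda_r)=\Q(\lambda_{r'})$, then
$$\ell(r)+\ell(r')\geq\frac{\log q}{100\log\log 3q+C_1}.$$
\end{theorem}

\begin{remark}
Every pair of indices satisfies $M\ll\log 3q$. Hence a counterexample to the uniqueness conjecture has, within a factor $O(\log\log q)$, the largest total length that is possible.
\end{remark}

\begin{corollary}\label{cor:finite}
Every solution of \eqref{eq:main} satisfies $\log m_r\leq(C_2M\log M)^{100M}$. In particular, for each $k$ there are only finitely many solutions with $\ell(r),\ell(r')\leq k$, and they can be determined effectively.
\end{corollary}

The numbers $2\log\lambda_r$ are lengths of simple closed geodesics on the modular torus \cite{Cohn}. For them we obtain more than distinctness.

\begin{corollary}\label{cor:indep}
Consider the reduced fractions $r=p/q\in(0,1]$ with
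$$\ell(r)\leq\frac{\log q}{201\log\log 3q}.$$
After removing an effectively computable finite set of them, the numbers $m_r$ are pairwise distinct and the numbers $\log\lambda_r$ are linearly independent over $\Q$.
\end{corollary}

Markov numbers with short indices are in fact far apart.

\begin{theorem}\label{th:gap}
Let $r\neq r'$ be rational numbers in $(0,1]$ and let $X=(C_3\log 3q)^{100M}$. If $q>X$, then
$$|m_r-m_{r'}|\geq e^{-X}\max\{m_r,m_{r'}\}.$$
\end{theorem}

Both theorems are consequences of the following statement.

\begin{theorem}\label{th:technical}
Let $r\neq r'$ be rational numbers in $(0,1]$, let $s,s'\leq 3q$ be positive integers and let $X=(C_4\log 3q)^{100M}$. If $q>X$, then
$$|s\log\lambda_r-s'\log\lambda_{r'}|\geq e^{-X}.$$
\end{theorem}

\section{Notes on the growth of Markov numbers}\label{Sec:Growth}

It is convenient to work with $t=3m$. For every basis $u,w$ we have
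\begin{equation}\label{eq:trace}
\begin{gathered}
 t(u+w)+t(u-w)=t(u)t(w),\\
 t(u)^2+t(w)^2+t(u+w)^2=t(u)t(w)t(u+w).
\end{gathered}
\end{equation}
We call a vector positive if its coordinates are non-negative, and then $|v|$ denotes their sum. A basis is positive if both of its vectors are. As in the construction of the Farey tree, every positive basis other than the standard one has the form $\{w,w+z\}$ with $\{w,z\}$ a positive basis. Moreover, every positive primitive $v$ with $|v|\geq2$ is the sum of the vectors of a positive basis.

\begin{lemma}\label{lem:growth}
For a positive basis $u,w$ we have $t(u+w)>t(u-w)$ and $t(u+w)>t(u)$. For a positive primitive vector $v$ we have
$$2\,(3/2)^{|v|}\leq t(v)\leq 3^{|v|}.$$
\end{lemma}

\begin{proof}
By \eqref{eq:trace} the first inequality implies
\begin{equation}\label{eq:mult}
 t(u)t(w)/2<t(u+w)<t(u)t(w),
\end{equation}
and hence the second one, since $t\geq3$. For the standard basis the first inequality reads $6>3$. If it holds for $w,z$, and $u=w+z$, then $t(u)>t(z)$ and so
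$$t(u+w)=t(u)t(w)-t(z)>t(z)=t(u-w).$$
Thus it holds for all positive bases. The bounds for $t(v)$ follow from \eqref{eq:mult} by induction on $|v|$.
\end{proof}

For a primitive vector $w$ let $\lambda(w)>1$ be given by $\lambda(w)+\lambda(w)^{-1}=t(w)$. For an ordered basis $(w,u)$ we put
$$\eps(w,u)=\frac{t(u+w)-t(u)\lambda(w)^{-1}}{\lambda(w)-\lambda(w)^{-1}}.$$
A bar denotes conjugation in the real quadratic field $\Q(\lambda(w))$.

\begin{lemma}\label{lem:eps}
Let $\lambda=\lambda(w)$ and $\eps=\eps(w,u)$. Then $\eps$ is totally positive, and for all $a\in\Z$
\begin{equation}\label{eq:binet}
 t(u+aw)=\eps\lambda^a+\bar\eps\lambda^{-a},\qquad
 \eps(w,u+aw)=\eps\lambda^a,\qquad
 \eps\bar\eps=\frac{t(w)^2}{t(w)^2-4}.
\end{equation}
If the basis is positive, then both $\xi=\eps$ and $\xi=\lambda(u)$ satisfy
\begin{equation}\label{eq:close}
 0\leq\log t(u)-\log\xi\leq\frac{8}{t(u)^2},\qquad h(\xi)\leq5\max\{|u|,|w|\}.
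\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:trace} the sequence $t(u+aw)$ is a binary recurrence with roots $\lambda^{\pm1}$. This gives the first two formulas in \eqref{eq:binet}. The third follows from the second line of \eqref{eq:trace}, because
$$(t(w)^2-4)\,\eps\bar\eps=t(u)t(w)t(u+w)-t(u)^2-t(u+w)^2.$$
Since $\eps$ has positive trace and norm, it is totally positive.

Now let the basis be positive. Then $(\eps-\bar\eps)(\lambda-\lambda^{-1})=t(u+w)-t(u-w)>0$. So in both cases $\xi$ is the larger root of $X^2-t(u)X+\nu$ for some $0<\nu\leq9/5$. Therefore $\xi\geq t(u)/2$ and $t(u)/\xi=1+\nu/\xi^2\leq1+8/t(u)^2$. Finally, $\xi$ is a root of an integer polynomial whose coefficients have absolute values summing to at most $2t(u)t(w)^2$. The logarithm of this sum bounds $h(\xi)$, and Lemma \ref{lem:growth} completes the proof.
\end{proof}

Let $\varphi_{w,u}:\Z^2\to\Q(\lambda(w))^*$ be the homomorphism with $w\mapsto\lambda(w)$ and $u\mapsto\eps(w,u)$. By \eqref{eq:binet} it does not change if $u$ is replaced by $u+aw$.

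\begin{remark}
The linear forms $\log\varphi_{w,u}$ are, up to scaling, the one-sided tangents of the norm studied by McShane and Rivin \cite{MR}; see also \cite{Gaster}. The next proposition is an arithmetic form of the flatness of its unit ball.
\end{remark}

Given $r=[0;a_1,\dots,a_k]$ we put
$$v_{-1}=(0,1),\qquad v_0=(1,0),\qquad v_j=a_jv_{j-1}+v_{j-2}\quad(1\leq j\leq k),$$
and $v=v_k$. Then $m_r=m(v)$ and $1=|v_0|<|v_1|<\dots<|v_k|$. For $0\leq j\leq k$ the recursion gives
\begin{equation}\label{eq:coord}
 v=c_jv_j+d_jv_{j-1},\qquad 0\leq c_j,d_j\leq|v|,\qquad d_j\geq1\ \text{ if } j<k,
\end{equation}
with integers $c_j,d_j$. We define
$$\varphi_j=\varphi_{v_j,v_{j-1}}\quad(0\leq j\leq k),\qquad \psi_j=\varphi_j/\varphi_{j-1}\quad(1\leq j\leq k).$$
Note that $\varphi_0$ does not depend on $r$ and that $\varphi_k(v)=\lambda_r$. The corresponding objects for $r'$ will carry a prime.

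\begin{proposition}\label{prop:psi}
Let $1\leq j\leq k$ and let $\alpha$ be one of $\psi_j(v_j)$ and $\psi_j(v_{j-1})$. Then $\alpha=\xi/\xi'$ with totally positive $\xi,\xi'$ of degree at most $2$, and
$$h(\xi)+h(\xi')\leq10|v_j|,\qquad|\log\alpha|\leq e^{-|v_j|/10}.$$
\end{proposition}

\begin{proof}
Since $\varphi_{j-1}=\varphi_{v_{j-1},v_j}$, we have, with $z=v_{j-1}+v_j$,
$$\psi_j(v_j)=\frac{\lambda(v_j)}{\eps(v_{j-1},v_j)},\qquad
\psi_j(v_{j-1})=\frac{\eps(v_j,v_{j-1})}{\lambda(v_{j-1})},\qquad
\psi_j(z)=\frac{\eps(v_j,z)}{\eps(v_{j-1},z)}.$$
The height bound follows from \eqref{eq:close}. By the same formula and $t(z)>t(v_j)$, the logarithms of $\psi_j(v_j)$ and $\psi_j(z)$ are at most $8/t(v_j)^2$ in absolute value. As $\psi_j(v_{j-1})=\psi_j(z)/\psi_j(v_j)$ and $|v_j|\geq2$, we get in both cases
$$|\log\alpha|\leq16/t(v_j)^2\leq4\,(4/9)^{|v_j|}\leq e^{-|v_j|/10}.$$
\end{proof}

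\section{Deduction of Theorems \ref{th:main} and \ref{th:gap} from Theorem \ref{th:technical}}\label{Sec:Deduction}

Suppose that $\Q(\lambda_r)=\Q(\lambda_{r'})$, and let $\eta>1$ generate the totally positive units of this field. Then $\lambda_r=\eta^{s'}$ and $\lambda_{r'}=\eta^{s}$ with positive integers $s,s'$. We have $\eta\geq(3+\sqrt5)/2$ and $\lambda_r,\lambda_{r'}\leq3^{2q}$, so $s,s'\leq3q$. The linear form in Theorem \ref{th:technical} vanishes, and therefore
\begin{equation}\label{eq:q}
 q\leq(C_4\log3q)^{100M}.
\end{equation}
Taking logarithms proves Theorem \ref{th:main}.

Since $M\geq2$, inequality \eqref{eq:q} implies $\log3q\ll M\log M$. Inserting this into \eqref{eq:q} and using $\log m_r\leq2q\log3$ we obtain Corollary \ref{cor:finite}.

The bound in Corollary \ref{cor:indep} is smaller than $1$ for $q<6$ and increases for $q\geq6$. Hence two of the fractions considered there satisfy $M\leq2\log q/(201\log\log3q)$. By Theorem \ref{th:main} their fields are different as soon as $q$ exceeds an effective constant. The corollary now follows from Lemma \ref{lem:galois} below.

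For Theorem \ref{th:gap} we take $s=s'=1$. We have $3m_r=2\cosh\log\lambda_r$, and the derivative of $\log\cosh x$ exceeds $1/2$ for $e^x\geq(3+\sqrt5)/2$. So, with $X$ as in Theorem \ref{th:technical} and $q>X$, we get $|\log(m_r/m_{r'})|\geq e^{-X}/2$. This gives $|m_r-m_{r'}|\geq\frac14e^{-X}\max\{m_r,m_{r'}\}$, and the factor $\frac14$ is absorbed by enlarging the constant.

\section{Some auxiliary results}\label{Sec:Aux}

We use the following special case of Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Philippon}. No multiplicities occur, and every factor of the group is embedded in the projective line.

\begin{lemma}[Philippon]\label{lem:zero}
Let $G$ be a product of $g\geq1$ groups, each equal to $\C$ or $\C^*$. Let $\Sigma\subset G$ be a finite set containing the neutral element, and let $\Sigma(g)$ be the set of all sums, in $G$, of $g$ elements of $\Sigma$. Let $N_1,\dots,N_g$ be positive integers. Suppose that a non-zero polynomial of degree at most $N_i$ in the $i$-th coordinate vanishes on $\Sigma(g)$. Then there is a connected algebraic subgroup $G'\neq G$ such that $\Sigma$ meets at most
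$$\frac{g!\,N_1\cdots N_g}{H(G';N_1,\dots,N_g)}$$
cosets of $G'$.
\end{lemma}

Here $H$ is $(\dim G')!$ times the leading homogeneous part of the multigraded Hilbert polynomial of $G'$. All we need is that
\begin{equation}\label{eq:H}
 H(G';N_1,\dots,N_g)\geq|F|!\prod_{i\in F}N_i
\end{equation}
for every set $F$ of coordinates that are algebraically independent on $G'$. Recall also that $G'$ is the product of a linear subspace of the additive factors and a subtorus of the multiplicative factors.

\begin{lemma}\label{lem:galois}
Let $K_1,\dots,K_d$ be distinct real quadratic fields. Let $\beta_0$ be a positive rational number and let $\beta_j\in K_j$ be positive of norm $1$. If $\beta_0\beta_1\cdots\beta_d=1$, then every $\beta_j$ equals $1$.
\end{lemma}

\begin{proof}
An automorphism $\sigma$ of $K_1\cdots K_d$ maps $\beta_j$ to $\beta_j^{\sigma_j}$, where $\sigma_0=1$ and, for $j\geq1$, $\sigma_j=\pm1$ according as $\sigma$ is trivial on $K_j$ or not. Thus $\sum_j\sigma_j\log\beta_j=0$ for all $\sigma$. The maps $\sigma\mapsto\sigma_j$ are distinct characters and hence linearly independent.
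\end{proof}

The next lemma shows that our linear forms cannot vanish.

\begin{lemma}\label{lem:nonzero}
Let $r,r'\in\Q\cap(0,1]$ have lengths $k,k'$ and let $s,s'$ be positive integers. Let $0\leq i\leq k$ and $0\leq j\leq k'$ with $(i,j)\neq(k,k')$. If $\varphi_i(sv)=\varphi'_j(s'v')$, then $r=r'$.
\end{lemma}

\begin{proof}
Write $(w,u)=(v_i,v_{i-1})$ and $(w',u')=(v'_j,v'_{j-1})$. Let $d$ be the coefficient of $u$ in $sv$ and $d'$ that of $u'$ in $s'v'$. By \eqref{eq:coord} they are non-negative and not both zero. Put $\nu(x)=x^2/(x^2-4)$. A number lying in two quadratic fields has the same norm in both, so \eqref{eq:binet} yields
$$\nu(t(w))^d=\nu(t(w'))^{d'}.$$
In particular $d,d'\geq1$. For an integer $x\geq3$, the number $\nu(x)$ is a $2$-adic unit if and only if $x$ is odd. Thus $t(w)$ and $t(w')$ have the same parity. Within one parity class $\nu(x)$ decreases with $x$, while its reduced numerator increases. So $t(w)<t(w')$ would force both $d<d'$ and $d>d'$. By symmetry we conclude that $t(w)=t(w')$ and $d=d'$.

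Put $\lambda=\lambda(w)=\lambda(w')$ and $\eta=\eps(w',u')/\eps(w,u)$. Then $\eta^d$ is a power of $\lambda$, so $\eta$ is a positive unit, and its norm is $1$. Replacing $u'$ by $u'+aw'$ changes neither $\varphi'_j$ nor $d'$, and it multiplies $\eta$ by $\lambda^a$. We may therefore assume that $\lambda^{-1/2}\leq\eta\leq\lambda^{1/2}$. Then
$$\rho=\frac{\eta-\eta^{-1}}{\lambda-\lambda^{-1}}\qquad\text{satisfies}\qquad|\rho|\leq\frac1{\sqrt{t(w)+2}}<\frac12.$$
Let $x=m(u)$, $y=m(u+w)$, $x'=m(u')$, $y'=m(u'+w')$ and $z=m(w)$. Then $\eta=(y'-x'\lambda^{-1})/(y-x\lambda^{-1})$, and the denominator has norm $-z^2$. It follows that
$$\rho=\frac{xy'-x'y}{z^2}.$$
On the other hand $\rho^2(9z^2-4)=(\eta+\bar\eta)^2-4$ is an integer. No odd prime divides both $z$ and $9z^2-4$, so the denominator of $\rho$ is a power of $2$. If $z$ is odd, this means that $\rho\in\Z$. If $z$ is even, then $x,y,x',y'$ are odd, and $z\equiv2\pmod4$ because $z$ divides $x^2+y^2$. In both cases $2\rho\in\Z$. Hence $\rho=0$ and $\eta=1$.

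Let $\gamma\in\mathrm{GL}_2(\Z)$ map $(w,u)$ to $(w',u')$. By \eqref{eq:binet} the functions $t$ and $t\circ\gamma$ agree at $u$, $w$ and $u+w$, so they are equal. Moreover $\varphi'_j\circ\gamma=\varphi_i$. The vectors $\gamma(sv)$ and $s'v'$ thus have the same image under $\varphi'_j$ and the same coefficient of $u'$. So they coincide, and $\gamma v=v'$ by primitivity.

Let $\mathcal D$ be the dihedral group of order $12$ consisting of the linear symmetries of the hexagon with vertices $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. At these vertices $t=3$, so $t$ is invariant under $\mathcal D$. The images of the first quadrant under $\mathcal D$ cover the plane, and by Lemma \ref{lem:growth} we have $t>3$ at all other primitive vectors. Hence $\gamma\in\mathcal D$. But $v$ and $v'$ lie in the closed cone spanned by $(1,0)$ and $(1,1)$, which meets every orbit of $\mathcal D$ exactly once. Therefore $v=v'$.
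\end{proof}

\section{A lower bound for linear forms in logarithms}\label{Sec:Logs}

Since the work of Shorey \cite{Shorey} it has been known that lower bounds improve when the algebraic numbers are close to $1$. In the standard estimates (see \cite{Waldschmidt}) a single parameter measures this closeness for all the numbers. Those of Proposition \ref{prop:psi} approach $1$ at very different rates, so we need one parameter for each.

\begin{theorem}\label{th:logs}
For $1\leq i\leq n$ let $\alpha_i=\xi_i/\xi_i'$, where $\xi_i,\xi_i'$ are totally positive algebraic numbers of degree at most $2$. Let $E_1\geq\dots\geq E_n\geq1$ and $A_1,\dots,A_n$ be real numbers with
$$A_i\geq\max\{h(\xi_i)+h(\xi'_i),E_i\},\qquad|\log\alpha_i|\leq e^{-E_i}\ \text{ whenever }E_i>1.$$
Let $b_1,\dots,b_n$ be integers with $\Lambda=b_1\log\alpha_1+\dots+b_n\log\alpha_n\neq0$. Let $W\geq\max\{C_5,n\}$ be an integer such that all $|b_i|$ and all $A_i$ are at most $e^W$. Then $|\Lambda|\geq e^{-U}$, where
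$$U=\max_{1\leq j\leq n}W^{50j}\,\frac{A_1\cdots A_j}{E_1\cdots E_{j-1}}.$$
\end{theorem}

We use Schneider's method in several variables with an interpolation determinant \cite{Laurent,Waldschmidt}. The field generated by the $\alpha_i$ may have degree exponential in $n$. To avoid paying for this we make the determinant small at every real place, by working with products of conjugates. This device is taken from Chudnovsky and Chudnovsky \cite{CC}.

\begin{proof}
All inequalities below hold once $C_5$ is large enough. Note that $W^{50}A_i\leq U$ for all $i$ and that $\log U\leq2W^2$. We suppose that $|\Lambda|<e^{-U}$.

\medskip
\noindent\textbf{Step 1: A reduction.}
If $b_n=0$ we drop $\alpha_n$. If there is a relation
\begin{equation}\label{eq:relation}
 \alpha_1^{\mu_1}\cdots\alpha_n^{\mu_n}=1,\qquad\mu\in\Z^n,\quad\max_i|\mu_i|\leq U,\quad\mu_n\neq0,
\end{equation}
we replace $b$ by $\mu_nb-b_n\mu$, which multiplies $\Lambda$ by $\mu_n$, and then we drop $\alpha_n$. We repeat these operations, keeping $U$ and $W$ fixed. Since $\Lambda\neq0$ the process stops with $n\geq1$. We may thus assume that $b_n\neq0$, that there is no relation \eqref{eq:relation}, and that
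\begin{equation}\label{eq:reduced}
 |b_i|\leq e^{3W^3},\qquad|\Lambda|\leq e^{2W^3-U},\qquad U\geq W^{50n}\frac{A_1\cdots A_n}{E_1\cdots E_{n-1}}.
\end{equation}

\medskip
\noindent\textbf{Step 2: Functions and parameters.}
Let $K_1,\dots,K_d$ be the distinct quadratic fields generated by one of the $\xi_i,\xi_i'$, so that $d\leq2n$, and let $K$ be their compositum. For a quadratic number $\xi$ we have $\xi^2=(\xi\bar\xi)(\xi/\bar\xi)$. Hence we can write
$$\alpha_i^2=\alpha_{i0}\alpha_{i1}\cdots\alpha_{id},\qquad\sum_jh(\alpha_{ij})\leq4A_i,$$
where $\alpha_{i0}$ is a positive rational and $\alpha_{ij}\in K_j$ is positive of norm $1$ for $j\geq1$. For $\mu\in\Z^n$ we put
$$x_i(\mu)=b_n\mu_i-b_i\mu_n\quad(1\leq i<n),\qquad\gamma_j(\mu)=\prod_{i=1}^n\alpha_{ij}^{\mu_i}\quad(0\leq j\leq d).$$
Then $\gamma_0\gamma_1\cdots\gamma_d=e^y$, where
\begin{equation}\label{eq:y}
 y(\mu)=2\sum_{i=1}^n\mu_i\log\alpha_i=\sum_{i<n}\frac{2\log\alpha_i}{b_n}\,x_i(\mu)+\frac{2\mu_n\Lambda}{b_n}.
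\end{equation}
We choose
$$S=W^{10},\qquad L_i=\left\lfloor\frac{U}{W^{13}A_i}\right\rfloor,\qquad D_i=\left\lceil\frac{2U}{\max\{E_i,W^8\}}\right\rceil,\qquad T_i=n^2D_i.$$
These parameters satisfy
\begin{equation}\label{eq:param}
 D_1\leq\dots\leq D_n,\qquad\frac{U}{2W^{13}A_i}\leq L_i\leq T_i\leq\min\left\{\frac{3W^2U}{E_i},\frac{3U}{W^6}\right\}.
\end{equation}

\medskip
\noindent\textbf{Step 3: The interpolation points.}
Let $\B$ be the set of $\mu\in\Z^n$ with $0\leq\mu_i<L_i$ for all $i$. For a non-empty $\A\subset\B$ let $V(\A)\subset\C^{n-1}$ be the span of the vectors $(x_i(\mu-\mu'))_{i<n}$ with $\mu,\mu'\in\A$. Let $I(\A)$ be the set of $i<n$ such that, on $V(\A)$, the $i$-th coordinate is not in the span of the coordinates of larger index. The coordinates in $I(\A)$ form a coordinate system on $V(\A)$, and
\begin{equation}\label{eq:triangular}
 \text{on $V(\A)$ each $x_l$ is a linear form in the $x_i$ with $i\in I(\A)$ and $i\geq l$.}
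\end{equation}
Let $J(\A)$ be the set of $j$ such that $\gamma_j$ is not constant on $\A$. Both $I(\A)$ and $J(\A)$ can only shrink when $\A$ does. We put
$$g(\A)=|I(\A)|+|J(\A)|\leq3n,\qquad\Phi(\A)=g(\A)!\,S^{|J(\A)|}\prod_{i\in I(\A)}T_i.$$
By \eqref{eq:param} and \eqref{eq:reduced},
$$\Phi(\B)\leq\frac{(81W^{35})^n\,U^{n-1}}{E_1\cdots E_{n-1}}<\frac{U^n}{(2W^{13})^nA_1\cdots A_n}\leq|\B|.$$
Hence there is a minimal non-empty set $\A\subset\B$ with $|\A|>\Phi(\A)$. We fix it and write $V,I,J,g$ for its data. Let $\Sigma$ be a translate of $\A$ containing $0$.

The set $J$ is not empty. Otherwise every $\mu\in\Sigma$ would satisfy $\prod\alpha_i^{\mu_i}=1$, and so $\mu_n=0$ by Step 1. Then $x_i(\mu)=b_n\mu_i$, and $\mu$ would be determined by the $\mu_i$ with $i\in I$. This gives $|\A|\leq\prod_{i\in I}L_i\leq\Phi(\A)$, a contradiction.

\emph{We claim that the functions}
\begin{equation}\label{eq:rows}
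 x^\tau\gamma^\kappa=\prod_{i\in I}x_i^{\tau_i}\prod_{j\in J}\gamma_j^{\kappa_j},\qquad0\leq\tau_i\leq T_i,\quad0\leq\kappa_j\leq S,
\end{equation}
\emph{are linearly independent on $\Sigma(g)$.} Suppose not. We apply Lemma \ref{lem:zero} to $G=\C^I\times(\C^*)^J$ and to the image of $\Sigma$ under the homomorphism $((x_i)_{i\in I},(\gamma_j)_{j\in J})$. We obtain a subgroup $G'=V'\times\mathcal T\neq G$ such that the image of $\A$ meets at most $\Phi(\A)/H$ cosets of $G'$, where $H$ is the denominator in that lemma. So some subset $\A'\subset\A$ with $|\A'|>H$ is mapped into a single coset.

The projection of $V(\A')$ to $\C^I$ lies in $V'$, so the coordinates in $I(\A')$ are linearly independent on $V'$. The coordinates in $J(\A')$ are multiplicatively independent on $\mathcal T$. Indeed, a relation between them gives $\prod_{j\in J(\A')}\gamma_j(\mu-\mu')^{\kappa_j}=1$ for all $\mu,\mu'\in\A'$, and Lemma \ref{lem:galois} shows that all $\kappa_j$ vanish. Thus $g(\A')$ coordinates are algebraically independent on $G'$. This implies $g(\A')<g$, so $\A'\neq\A$. By \eqref{eq:H} it also implies $\Phi(\A')\leq H<|\A'|$. This contradicts the minimality of $\A$ and proves the claim.

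\medskip
\noindent\textbf{Step 4: The determinant.}
Put $\Pi=\prod_{i\in I}(T_i+1)$ and $N=\Pi\,(S+1)^{|J|}$, so that $\log N\leq3W^3$. By the claim there are $N$ points $\mu\in\Sigma(g)$ at which the values of the functions \eqref{eq:rows} form a matrix with determinant $\Delta\in K^*$. We index its rows by $(\tau,\kappa)$.

At these points $(x_i)_{i<n}\in V$, $\gamma_j=1$ for $j\notin J$, and $|\mu_i|\leq3nL_i\leq3U/(W^{12}A_i)$. Since $|\log\alpha_{ij}|\leq2h(\alpha_{ij})$, we get
\begin{equation}\label{eq:sizes}
 |x_i|\leq e^{4W^3},\qquad|x^\tau|\leq e^{U/W},\qquad S|y|\leq S\sum_j|\log\gamma_j|\leq\frac{24U}{W}.
\end{equation}
In particular all conjugates of all entries are at most $e^{25U/W}$ in absolute value.

The $x_i$ are integers. Therefore, at every finite place $\mathfrak p$ of $K$,
$$\log|\Delta|_{\mathfrak p}\leq NS\sum_{i,j}3nL_i\,\bigl|\log|\alpha_{ij}|_{\mathfrak p}\bigr|.$$
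With the usual weights, the sum of $\bigl|\log|\alpha_{ij}|_{\mathfrak p}\bigr|$ over all places is $2h(\alpha_{ij})$. So the product formula gives
\begin{equation}\label{eq:lower}
 \frac1{[K:\Q]}\sum_{\sigma\in\mathrm{Gal}(K/\Q)}\log|\sigma\Delta|\geq-\frac{24NU}{W}.
\end{equation}

\medskip
\noindent\textbf{Step 5: Approximation by polynomials.}
Call an index $i<n$ fine if $E_i\geq W^8$ and coarse otherwise. Every coarse index is larger than every fine one. We write \eqref{eq:y} as
$$y=\sum_{i\text{ fine}}y_i+y_*+\delta,$$
where $y_i$ is the term containing $x_i$, $y_*$ is the sum of the coarse terms, and $\delta=2\mu_n\Lambda/b_n$. By \eqref{eq:reduced} and \eqref{eq:sizes} we have on $\Sigma(g)$
$$S|y_i|\leq e^{-E_i/2},\qquad S|\delta|\leq e^{-3U/4},\qquad\text{and hence}\quad S|y_*|\leq25U/W.$$
Let $0\leq\nu\leq S$. We replace $e^{\nu y_i}$ by its Taylor polynomial of degree $D_i$ and $e^{\nu y_*}$ by its Taylor polynomial of degree $\lceil U\rceil$. Each of these errors is at most $e^{-U}$. We replace $e^{\nu\delta}$ by $1$, with an error of at most $2e^{-3U/4}$. The factor belonging to $y_*$ and its approximation are bounded by $e^{25U/W}$, and all other factors by $2$. So the product $P_\nu$ of the Taylor polynomials satisfies
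\begin{equation}\label{eq:approx}
 |e^{\nu y}-P_\nu|\leq e^{-2U/3}\qquad\text{on }\Sigma(g).
\end{equation}

We now bound the dimension of the span of all $x^\tau P_\nu$, viewed as polynomials in the $x_i$ with $i\in I$. Let $\mathcal P$ be the space of polynomials of degree at most $T_i+nD_i=(1+1/n)T_i$ in each $x_i$. Then $\dim\mathcal P\leq3\Pi$. By \eqref{eq:triangular} and the monotonicity of the $D_i$, the product of $x^\tau$ and the fine Taylor polynomials lies in $\mathcal P$. Hence $x^\tau P_\nu\in\mathcal P_{\lceil U\rceil}$, where
$$\mathcal P_l=\mathcal P+y_*\mathcal P+\dots+y_*^l\mathcal P.$$
Again by \eqref{eq:triangular}, $y_*$ is a linear form in the coarse $x_i$ with $i\in I$, and for these $T_i\geq2n^2U/W^8$. Multiplication by $y_*$ can move a monomial out of $\mathcal P$ only if one of its coarse exponents is maximal. Thus
$$\dim\mathcal P_1/\mathcal P_0\leq\frac{W^8}{2U}\dim\mathcal P.$$
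Moreover, multiplication by $y_*$ maps $\mathcal P_l/\mathcal P_{l-1}$ onto $\mathcal P_{l+1}/\mathcal P_l$. It follows that
\begin{equation}\label{eq:dim}
 \dim\mathcal P_{\lceil U\rceil}\leq(1+W^8)\dim\mathcal P\leq6W^8\Pi.
\end{equation}

\medskip
\noindent\textbf{Step 6: The upper bound.}
Fix $\sigma\in\mathrm{Gal}(K/\Q)$. As in Lemma \ref{lem:galois} we have $\sigma\gamma_j=\gamma_j^{\sigma_j}$ with $\sigma_j=\pm1$. Since $J\neq\emptyset$, the cube $\{0,\dots,S\}^J$ splits into at most $3W(S+1)^{|J|-1}$ progressions $\kappa^0+\nu(\sigma_j)_{j\in J}$, in each of which $\nu$ runs through an initial part of $0,1,\dots,S$. Along such a progression
$$\sigma(x^\tau\gamma^\kappa)=\sigma(\gamma^{\kappa^0})\,x^\tau e^{\nu y}.$$
Replace $e^{\nu y}$ by $P_\nu$ in every entry. By \eqref{eq:sizes} and \eqref{eq:approx} this changes the entries by at most $e^{-U/2}$. By \eqref{eq:dim} the new matrix has rank at most
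$$18W^9\,\Pi\,(S+1)^{|J|-1}\leq N/2.$$
Write each row as the new row plus an error row, and expand $\sigma\Delta$ into $2^N$ determinants. Those with fewer than $N/2$ error rows vanish. Therefore
$$|\sigma\Delta|\leq2^NN!\,\bigl(2e^{25U/W}\bigr)^Ne^{-NU/4}\leq\exp\left(-NU\left(\frac14-\frac{26}W\right)\right).$$
This holds for every $\sigma$ and contradicts \eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem \ref{th:technical}}\label{Sec:Proof}

We keep the notation of Section \ref{Sec:Growth}, so that $M=k+k'$. We merge the two increasing sequences $|v_1|,\dots,|v_k|$ and $|v'_1|,\dots,|v'_{k'}|$ into one sequence $R_1\leq\dots\leq R_M$, and we put $R_0=1$. Note that $q\leq R_M\leq2q$. If $R_1,\dots,R_l$ consists of $i$ terms of the first sequence and $j$ terms of the second, we put
$$\Lambda_l=s\log\varphi_i(v)-s'\log\varphi'_j(v')\qquad(0\leq l\leq M).$$
Then $\Lambda_M=s\log\lambda_r-s'\log\lambda_{r'}$ is the form to be estimated. By Lemma \ref{lem:nonzero} we have $\Lambda_l\neq0$ for $l<M$.

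The form $\Lambda_0$ is an integer combination of the logarithms of $\varphi_0(1,0)$ and $\varphi_0(0,1)$. We call these the two numbers of level $0$. For $l\geq1$ the difference $\Lambda_l-\Lambda_{l-1}$ is either $s\log\psi_i(v)$ with $|v_i|=R_l$, or $-s'\log\psi'_j(v')$ with $|v'_j|=R_l$. By \eqref{eq:coord} it is an integer combination of the logarithms of two numbers as in Proposition \ref{prop:psi}, which we call the numbers of level $l$. All coefficients are at most $6q^2$ in absolute value.

Since $M\ll\log3q$, we can choose an integer $W\ll\log3q$ with
$$W\geq\max\{C_5,2M\},\qquad e^W\geq12Mq^2.$$
We put $Z=10^5W^{100}$ and take $C_4$ so large that $Z^M\leq X$. Proposition \ref{prop:psi} gives
\begin{equation}\label{eq:tail}
 |\Lambda_M-\Lambda_l|\leq12Mq^2e^{-R_{l+1}/10}\leq e^{W-R_{l+1}/10}\qquad(0\leq l<M).
\end{equation}

By assumption $R_M\geq q>Z^M$, while $R_0=Z^0$. Hence there is an $l<M$ with
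\begin{equation}\label{eq:first}
 R_i\leq Z^i\quad(0\leq i\leq l),\qquad R_{l+1}>Z^{l+1}.
\end{equation}
We apply Theorem \ref{th:logs} to $\Lambda_l$, a form in $n=2l+2\leq2M$ logarithms. We list the numbers by decreasing level. To a number of level $i$ we assign
$$A=10R_i,\qquad E=\max\{1,R_i/10\}.$$
These values are admissible by Proposition \ref{prop:psi} and, for level $0$, by \eqref{eq:close}. They satisfy $A\leq20q\leq e^W$ and $A/E\leq100$. If the $j$-th number in the list has level $i$, then $j\leq2(l+1-i)$. Using \eqref{eq:first} we obtain
$$W^{50j}\frac{A_1\cdots A_j}{E_1\cdots E_{j-1}}\leq\frac{R_i}{10}\bigl(100W^{50}\bigr)^j\leq\frac{R_i}{10}\left(\frac Z{10}\right)^{l+1-i}\leq\frac{Z^{l+1}}{100}.$$
Thus $|\Lambda_l|\geq\exp(-Z^{l+1}/100)$. On the other hand, \eqref{eq:tail} and \eqref{eq:first} show that $|\Lambda_M-\Lambda_l|\leq\exp(-Z^{l+1}/20)$. Together these inequalities give
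$$|\Lambda_M|\geq\exp(-Z^{l+1})\geq\exp(-Z^M)\geq e^{-X},$$
and Theorem \ref{th:technical} is proved. \qed

\begin{remark}
One can also regard $\Lambda_l$ as a form in four logarithms of numbers of height $\ll R_l$. For a solution of \eqref{eq:main} the theorem of Baker and W\"ustholz \cite{BW} then gives $R_{l+1}\ll R_l^4\log3q$. This suffices for the finiteness statement in Corollary \ref{cor:finite}, but it leads only to $M\gg\log\log q$. The bound of Theorem \ref{th:main} relies on Theorem \ref{th:logs}.
\end{remark}

\section{An example}\label{Sec:Example}

Let $F_n$ be the Fibonacci numbers, with $F_1=F_2=1$, so that $m_{1/a}=F_{2a+1}$. For $a\geq1$ define
$$G_0(a)=1,\qquad G_1(a)=F_{2a+3},\qquad G_{b+1}(a)=3F_{2a+1}G_b(a)-G_{b-1}(a).$$
By \eqref{eq:rec} we have $G_b(a)=m_r$ for $r=[0;a,b]$. For example $G_2(1)=29$ and $G_2(2)=194$, and $a=1$ gives the Pell numbers treated in \cite{BRS}. Corollary \ref{cor:finite} with $M=4$ shows that
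$$G_b(a)=G_{b'}(a'),\qquad a,a'\geq1,\quad b,b'\geq2,\quad(a,b)\neq(a',b'),$$
has only finitely many solutions in all four unknowns. By Theorem \ref{th:gap}, with finitely many exceptions two such numbers $G>G'$ even satisfy $G-G'\geq G\exp\bigl(-(\log\log G)^{401}\bigr)$.

\end{document}
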